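# A sharp extension theorem for holomorphic functions of slow growth on covering spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a smooth divisor of an ample line bundle $L$ on a projective manifold $M$ of dimension $n\ge3$, and let $X$ be its preimage in an arbitrary covering space $Y$ of $M$. We show that if $(n+1)L-K_M$ is ample, then every bounded holomorphic function on $X$ extends uniquely to a bounded holomorphic function on $Y$, with the same supremum. Functions of sufficiently slow exponential growth also extend. The constant $n+1$ is optimal. For surfaces, and for complete intersections of any positive dimension, we prove the same with $8(n-1)/(2n-1)$ in place of $n+1$. We also weaken the curvature hypothesis in Lárusson's isomorphism theorem for weighted $L^2$ spaces, again with an optimal constant.

## Introduction

Let $Y\to M$ be a covering space of a projective manifold of dimension $n\geq 2$. Let $C\subset M$ be a positive-dimensional transverse intersection of divisors of an ample line bundle $L$, and let $X$ be its preimage in $Y$. One would like a Lefschetz theorem saying that $X$ and $Y$ have the same holomorphic functions of slow growth.

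Lárusson [Lár1], [Lár2] proved such a theorem for weighted $L^2$ spaces, when the curvature of $L$ dominates the complex Hessian of the weight. He asked whether bounded functions have bounded extensions. Brudnyi [Bru] showed that they do if the covering is regular and $L$ is a sufficiently high power of a positive bundle. The power he needs depends on the volume growth of $Y$ and on the Hessian of a smoothed distance function. To our knowledge, no numerical condition on $L$ has been given, and no example has shown that anything beyond ampleness is needed.

Our main result (Theorem 3.3) is that for a hypersurface $C$ and $n\ge3$, the single condition
$$(n+1)L-K_M\quad\text{is ample}$$
suffices for all coverings, regular or not. The constant cannot be increased.

In Section 1, we strengthen Lárusson's theorem. Part of the weight is now subject only to a bound on its first derivatives. The proof uses twisted estimates in the manner of Donnelly and Fefferman [DF] and Berndtsson and Charpentier [BC].

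In Section 2, we construct integrable, nearly superharmonic weights whose gradients are controlled by the Ricci curvature. This gives bounded extension in every codimension when $\frac{8(n-1)}{2n-1}L-K_M$ is ample, and so whenever $\frac83L-K_M$ is ample.

In Section 3, we prove the main theorem. The pointwise gradient bound of Section 2 is too weak for this. We supplement it by an integral bound, using the integrations by parts behind Munteanu's estimate for the bottom of the spectrum [Mun]. The new point is that the resulting error can be absorbed by a suitable combination of the two Bochner–Kodaira formulas.

In Section 4, for every $n\ge2$ and $t>n+1$, we construct a ball quotient with $L$ and $tL-K_M$ ample for which bounded extension fails. The same examples show that the constant in Section 1 is optimal. We do not determine the best constant for surfaces, where it lies between $8/3$ and $3$, or in higher codimension.

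## 1. A weighted extension theorem

We fix the following data.

1. A covering $\pi:Y\to M$ of a compact connected Kähler manifold $(M,\omega)$ of dimension $n\ge2$. In this section, $Y$ may have countably many components. Later it is connected unless we say otherwise.
2. A hermitian line bundle $L$ on $M$ with curvature $\Theta$. Thus $\Theta=i\partial\bar\partial h$ if a local holomorphic frame has squared length $e^{-h}$.
3. Sections $s_1,\dots,s_k$ of $L$, $1\le k\le n-1$, whose differentials are independent along their nonempty common zero locus $C$. We put $X=\pi^{-1}(C)$.
4. A smooth function $\phi:Y\to\mathbb R$ with bounded differential.

Objects on $M$ are tacitly pulled back to $Y$. Where $\omega=i\sum dz_j\wedge d\bar z_j$, the $dz_j$ are orthonormal, and $\Delta=\sum\partial_j\partial_{\bar j}$ is half the Riemannian Laplacian. The letter $c$ denotes various positive constants.

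Let $\mathcal O_\phi(Y)$ and $\mathcal O_\phi(X)$ be the Hilbert spaces of holomorphic functions $f$ with $|f|^2e^{-\phi}$ integrable. By the mean value inequality, the restriction $\rho:\mathcal O_\phi(Y)\to\mathcal O_\phi(X)$ is bounded. The result to be improved is the following.

**1.1. Theorem** [Lár2, Thm. 1.2]. *If $k=1$ and $\Theta\ge i\partial\bar\partial\phi+\epsilon\omega$ for some $\epsilon>0$, then $\rho$ is an isomorphism.*

Let $H^q_\phi(L^{-j})$ be the unreduced $L^2$ Dolbeault cohomology of $L^{-j}$ on $Y$ with weight $e^{-\phi}$. Since the metric is complete, this group vanishes if
$$c\|\alpha\|^2\le\|\bar\partial\alpha\|^2+\|\bar\partial^*_\phi\alpha\|^2\tag{1}$$
for all smooth compactly supported $L^{-j}$-valued $(0,q)$-forms $\alpha$ [Dem, Ch. VIII]. Here the norms and the adjoint are weighted. The next lemma uses the sheaf formalism of [CD].

**1.2. Lemma.** *If $H_\phi^{j-1}(L^{-j})=H_\phi^j(L^{-j})=0$ for $j=1,\dots,k$, then $\rho$ is an isomorphism.*

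*Proof.* Let $\mathcal H$ be the sheaf on $M$ whose sections over $U$ are the holomorphic functions on $\pi^{-1}(U)$ that are square-integrable against $e^{-\phi}$ over each compact subset of $U$. Define $\mathcal H_C$ on $C$ in the same way.

The oscillation of $\phi$ on the sheets over a small ball is uniformly bounded. Hence $\mathcal H$ is locally the sheaf of holomorphic functions with values in a weighted $\ell^2$ space. Hörmander's theorem, applied on each sheet, shows that the weighted $L^2$ Dolbeault complex gives a fine resolution. Thus $H^q(M,\mathcal H\otimes L^{-j})=H^q_\phi(L^{-j})$.

Put $\mathcal K_j=\mathcal H\otimes L^{-j}\otimes\Lambda^j\mathbb C^k$. The Koszul complex of $s_1,\dots,s_k$,
$$0\to\mathcal K_k\to\dots\to\mathcal K_1\to\mathcal H\to\mathcal H_C\to0,$$
is exact by the usual power series argument. Let $\mathcal Z_j$ be the image of $\mathcal K_j$. Descending induction with the sequences $0\to\mathcal Z_{j+1}\to\mathcal K_j\to\mathcal Z_j\to0$ gives $H^{j-1}(\mathcal Z_j)=H^j(\mathcal Z_j)=0$. For $j=1$ this shows that $\rho$ is bijective, and the open mapping theorem applies. ∎

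**1.3. Theorem.** *Suppose $\phi=\phi_0+\psi$, with $\phi_0,\psi$ smooth and real, and*
$$\Theta-i\partial\bar\partial\phi_0\ge\omega,\qquad \sup_Y|\partial\psi|_\omega^2<4(n-1).$$
*If $k\ge2$, suppose also that $\Theta\ge\omega$. Then $\rho$ is an isomorphism.*

*Proof.* Let $1\le j\le k$ and $q\in\{j-1,j\}$. With the weight $e^{-\phi_0}$, the bundle $L^{-j}$ has curvature at most $-j\omega$. For compactly supported $(0,q)$-forms $\beta$, the Bochner–Kodaira–Nakano inequality [Dem, Ch. VII] gives
$$\|\bar\partial\beta\|_{\phi_0}^2+\|\bar\partial^*_{\phi_0}\beta\|_{\phi_0}^2\ge j(n-q)\|\beta\|_{\phi_0}^2\ge(n-1)\|\beta\|^2_{\phi_0}.$$
Take $\beta=e^{-\psi/2}\alpha$, and let $\iota$ be the pointwise adjoint of $\bar\partial\psi\wedge\cdot\,$. Then
$$\bar\partial\beta=e^{-\psi/2}\big(\bar\partial\alpha-\tfrac12\bar\partial\psi\wedge\alpha\big),\qquad \bar\partial^*_{\phi_0}\beta=e^{-\psi/2}\big(\bar\partial^*_\phi\alpha-\tfrac12\iota\alpha\big).$$
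Since $|\bar\partial\psi\wedge\alpha|^2+|\iota\alpha|^2=|\partial\psi|^2|\alpha|^2$, the triangle inequality yields
$$\big(\sqrt{n-1}-\tfrac12\sup|\partial\psi|\big)\|\alpha\|\le\big(\|\bar\partial\alpha\|^2+\|\bar\partial^*_\phi\alpha\|^2\big)^{1/2}.$$
This is (1), so Lemma 1.2 applies. ∎

Theorem 1.1 is the case $\psi=0$, after rescaling $\omega$. The constant $4(n-1)$ is optimal by Corollary 4.4.

## 2. Nearly superharmonic weights

Suppose that $L$ and $tL-K_M$ are ample, where $t>0$. Choose a Kähler form $\sigma$ in $2\pi c_1(tL-K_M)$. By the Aubin–Yau theorem [Aub], [Yau2], there is a Kähler form $\omega\in2\pi c_1(L)$ with $\operatorname{Ric}\omega=-t\omega+\sigma$. In this section and the next, we choose the metrics so that
$$\Theta=\omega,\qquad\operatorname{Ric}\omega\ge-t\omega.\tag2$$
The constants in $O(\epsilon)$ depend only on $n$ and $t$.

**2.1. Lemma.** *For each small $\epsilon>0$ there are $A,\delta>0$, independent of $Y$, with the following property. For every $y\in Y$ there is a smooth function $w_y=e^{-\phi_y}$ with $w_y(y)=1$ such that*

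1. *$\Delta w_y=-Vw_y$, where $V\ge-\epsilon$ and $|dV|\le\epsilon$,*
2. *$|\partial\phi_y|^2\le(n-\frac12)t+O(\epsilon)$,*
3. *$\int_Yw_y\,e^{2\delta\operatorname{dist}(y,\cdot)}\le A$, and*
4. *$w_y/w_{y'}$ is bounded for each pair $y,y'\in Y$.*

*Proof.* Smoothing the distance from $y$ (see [Nap]) gives a function $r$ for which $r-\operatorname{dist}(y,\cdot)$, $dr$ and $\Delta r$ are bounded in terms of $M$ alone. Let $\chi_R=\chi(r/R)$, where $0\le\chi\le1$ is smooth, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. For large $R$, put
$$m=\inf_{0\ne u\in W^{1,2}(Y)}\frac{\int(|\partial u|^2+\epsilon u^2)}{\int\chi_Ru^2},$$
where $u$ is real. Testing with a bump function at $y$ bounds $m$ in terms of $M$ alone. By Rellich's theorem the infimum is attained. A nonnegative minimizer $w$ is smooth and positive, and satisfies
$$(\epsilon-\Delta)w=m\chi_Rw.$$
Normalize it by $w(y)=1$. Then part 1 holds with $V=m\chi_R-\epsilon$, once $R$ is large in terms of $\epsilon$ and $M$.

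Part 2 is the Cheng–Yau gradient estimate in the sharp form of Li and Wang [LW], with a small perturbation. Put $\phi=-\log w$ and $Q=|\partial\phi|^2$, so that $\Delta\phi=Q+V$. Local elliptic estimates show that $Q_*=\sup Q$ is finite, and we may assume $Q_*>(n-\frac12)t$. In Riemannian notation, $|d\phi|^2=2Q$, and Bochner's formula gives
$$2\Delta Q\ge|\nabla^2\phi|^2+2\langle d(Q+V),d\phi\rangle-2tQ.$$
By the Omori–Yau maximum principle [Yau1], there is a sequence of points along which $Q\to Q_*$, $dQ\to0$ and $\limsup\Delta Q\le0$. Since $dQ=\nabla^2\phi(\nabla\phi,\cdot)$, along this sequence
$$|\nabla^2\phi|^2\ge\frac{(2\Delta\phi)^2}{2n-1}-o(1).$$
Hence $4(Q_*-\epsilon)^2/(2n-1)\le2tQ_*+O(\epsilon)\sqrt{Q_*}$, which proves part 2.

For part 3, choose $\delta$ so small that $v=e^{2\delta r}$ satisfies $\Delta v\le\frac\epsilon2v$. On an exhaustion by smooth domains, solve $(\epsilon-\Delta)u_i=m\chi_Rw$ with zero boundary values. Then $u_i\ge0$, and $u_i\to w$ in $W^{1,2}$ by completeness. Green's formula gives
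$$\frac\epsilon2\int u_iv\le\int u_i(\epsilon-\Delta)v\le\int m\chi_Rwv.$$
The right side is bounded independently of $y$ and $Y$ by part 2. Now apply Fatou's lemma.

For part 4, choose $c$ with $w_y\le cw_{y'}$ on the support of the cutoff function belonging to $y$. Then $(\epsilon-\Delta)(w_y-cw_{y'})\le0$ wherever $w_y>cw_{y'}$. Testing against $(w_y-cw_{y'})_+\in W^{1,2}$ shows that this positive part vanishes. ∎

We say that $C$ has the **extension property** if there is $\delta>0$ such that both of the following hold for every covering $Y\to M$.

- If $\kappa:Y\to\mathbb R$ is $\delta$-Lipschitz, then every holomorphic function $f$ on $X$ with $|f|\le e^\kappa$ has a unique holomorphic extension $F$ to $Y$ with $Fe^{-\kappa}$ bounded.
- The restriction $H^\infty(Y)\to H^\infty(X)$ of bounded holomorphic functions is an isometric isomorphism.

Given $Y$, choose a dense sequence $(y_i)$ in it. Let $Y'$ be the disjoint union of countably many copies of $Y$, with the weight $\phi_{y_i}$ on the $i$-th copy. The next proof follows Brudnyi's [Bru], with the weights $w_y$ replacing translation by deck transformations.

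**2.2. Proposition.** *If, for some fixed $\epsilon$, the map $\rho$ is an isomorphism on $Y'$ for every $Y$, then $C$ has the extension property.*

*Proof.* The map $\rho$ on $Y'$ is a Hilbert direct sum. So each restriction $\mathcal O_{\phi_{y_i}}(Y)\to\mathcal O_{\phi_{y_i}}(X)$ is invertible, with a bound independent of $i$. By Lemma 2.1(4), the underlying vector spaces do not depend on $i$, and hence neither does the inverse map.

Let $\kappa$ be $\delta$-Lipschitz and $|f|\le e^\kappa$. The logarithm of the integrand in Lemma 2.1(3) is uniformly Lipschitz, so its integral over $X$ is at most a constant times its integral over $Y$. The extension $F$ of $f$ therefore satisfies
$$|F(y_i)|^2\le c\int_Y|F|^2w_{y_i}\le c\int_X|f|^2w_{y_i}\le ce^{2\kappa(y_i)}.$$
By density, $|F|\le ce^\kappa$. Any extension with this growth lies in $\mathcal O_{\phi_{y_1}}(Y)$, so $F$ is unique.

Taking $\kappa$ constant gives $\sup|F|\le c\sup|f|$. Apply this to the extension $F^N$ of $f^N$, take $N$-th roots, and let $N\to\infty$. We get $\sup|F|=\sup|f|$. ∎

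**2.3. Theorem.** *Let $n\ge2$ and $1\le k\le n-1$. If $L$ and $\frac{8(n-1)}{2n-1}L-K_M$ are ample, then $C$ has the extension property.*

*Proof.* Ampleness is an open condition, so we can arrange (2) with $(n-\frac12)t<4(n-1)$. For small $\epsilon$, Lemma 2.1(2) shows that Theorem 1.3 applies on $Y'$ with $\phi_0=0$. ∎

For example, the theorem covers $L=K_M$ if $K_M$ is ample, and every ample $L$ if $-K_M$ is nef.

## 3. The sharp constant for hypersurfaces

Now let $n\ge3$, and assume (2) with $t<n+1$. Let $\phi=\phi_y$ be a weight from Lemma 2.1. **In this section, $\int$ denotes integration against $e^{-\phi}\omega^n/n!$.** Components refer to a unitary frame, and subscripts on $\phi$ denote covariant derivatives. Put
$$p=\partial\phi,\qquad Q=|p|^2,\qquad x=Q/n^2,\qquad Du=\operatorname{Re}\langle\partial u,p\rangle.$$
For small $\epsilon$, Lemma 2.1(2) gives
$$0\le x\le x_n:=1+\frac{n-1}{2n^2}.$$
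For a $(1,0)$-form $\eta$, let $\operatorname{div}\eta=\operatorname{Re}\sum_j(\nabla_{\bar j}\eta_j-\bar p_j\eta_j)$. Then $\operatorname{div}p=\Delta\phi-Q=V$. For real compactly supported $u$,
$$\int u\operatorname{div}\eta=-\int\operatorname{Re}\langle\eta,\partial u\rangle,\qquad\int Du=-\int Vu.\tag3$$

The first step is to show that $x\le1$ holds in an averaged sense.

**3.1. Lemma.** *Let $u\ge0$ be smooth with compact support. Put $J=|\partial u|^2/u$, with $J=0$ where $u=0$. Then*
$$\int(x-1)u\le c_n\int J+O(\epsilon)\int u,\qquad c_n=\frac{(n-2)(n+4)}{6n(n+1)}.$$

*Proof.* Define
$$P_{j\bar l}=\phi_{j\bar l}-\tfrac Qn\delta_{jl},\qquad S_{jl}=\phi_{jl}+\tfrac1np_jp_l,\qquad\xi_j=\sum_lP_{j\bar l}p_l,\qquad\zeta_j=\sum_lS_{jl}\bar p_l.$$
Then $\operatorname{tr}P=V$ and $\partial Q=\xi+\zeta$.

The forms $\xi+\frac Qnp$ and $\zeta-\frac Qnp$ have components $\sum_l\phi_{j\bar l}p_l$ and $\sum_l\phi_{jl}\bar p_l$. Commuting derivatives produces no curvature term for the first, since the metric is Kähler, and the Ricci term for the second:
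$$\begin{aligned}
\operatorname{div}(\xi+\tfrac Qnp)&=D(Q+V)+\textstyle\sum|\phi_{j\bar l}|^2-\langle\xi,p\rangle-\tfrac{Q^2}n,\\
\operatorname{div}(\zeta-\tfrac Qnp)&=D(Q+V)+\textstyle\sum|\phi_{jl}|^2+\operatorname{Ric}(p,p)-\operatorname{Re}\langle\zeta,p\rangle+\tfrac{Q^2}n.
\end{aligned}$$
We substitute $\operatorname{div}(Qp)=DQ+QV$ and
$$\textstyle\sum|\phi_{j\bar l}|^2=|P|^2+\frac{Q^2+2QV}n,\qquad\sum|\phi_{jl}|^2=|S|^2-\frac2n\operatorname{Re}\langle\zeta,p\rangle+\frac{Q^2}{n^2}.$$
With $\nu=1+2/n$, this gives
$$\begin{aligned}
\operatorname{div}\xi&=\tfrac{n-1}nDQ+DV+|P|^2+\tfrac1nQV-\langle\xi,p\rangle,\\
\operatorname{div}\zeta&=\tfrac{n+1}nDQ+DV+|S|^2+\tfrac1nQV-\nu\operatorname{Re}\langle\zeta,p\rangle+\tfrac{n+1}{n^2}Q^2+\operatorname{Ric}(p,p).
\end{aligned}$$
Let $W=\nu\xi+\zeta$. Using $DQ=\operatorname{Re}\langle\xi+\zeta,p\rangle$, $\operatorname{Ric}(p,p)\ge-(n+1)Q$ and $DV=O(\epsilon)$, we obtain
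$$\operatorname{div}W\ge(n^2-2)Dx+\nu|P|^2+|S|^2+n^2(n+1)x(x-1)+2(n+1)xV-O(\epsilon).$$

Multiply this by $x^2u$ and integrate. By (3),
$$\int ux^2Dx=-\frac13\int(x^3-1)(Du+Vu).$$
Also $\partial x=(\xi+\zeta)/n^2$, $|\xi|^2\le n^2x|P|^2$ and $|\zeta|^2\le n^2x|S|^2$. It follows that
$$\begin{aligned}
\int\Big(n^2(n+1)x^3(x-1)+\frac x{n^2}G_1+G_2V\Big)u
\le{}&\int x^2|W||\partial u|\\
&+\frac{n^2-2}3\int|x^3-1||Du|+O(\epsilon)\int u,
\end{aligned}\tag4$$
where
$$G_1=\nu|\xi|^2+|\zeta|^2+2\operatorname{Re}\langle W,\xi+\zeta\rangle,\qquad G_2=2(n+1)x^3-\tfrac{n^2-2}3(x^3-1).$$

The function $G_2$ is bounded. It is nonnegative because $x^3-1\le3x^3(x_n-1)$. Thus $G_2V\ge-O(\epsilon)$. Next,
$$G_1-\tfrac74|W|^2=(3\nu-\tfrac74\nu^2)|\xi|^2+2(1-\tfrac34\nu)\operatorname{Re}\langle\xi,\zeta\rangle+\tfrac54|\zeta|^2\ge0,$$
since the determinant $(21\nu-11\nu^2-4)/4$ is positive for $1\le\nu\le5/3$.

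Write $q=x^2+x+1$, so that $x^3(x-1)=(x-1)+(x-1)^2q$. Since $|Du|\le n\sqrt x\,|\partial u|$, the arithmetic–geometric mean inequality gives
$$\begin{aligned}
x^2|W||\partial u|&\le\frac{7x}{4n^2}|W|^2u+\frac{n^2x^3}7J,\\
\frac{n^2-2}3|x^3-1||Du|&\le n^2(n+1)(x-1)^2qu+\frac{(n^2-2)^2xq}{36(n+1)}J.
\end{aligned}$$
Insert these in (4), use $xq\le3x_n^3$, and divide by $n^2(n+1)$. We get the asserted inequality with the constant
$$x_n^3\left(\frac1{7(n+1)}+\frac{(n^2-2)^2}{12n^2(n+1)^2}\right)$$
in place of $c_n$.

For $n=3$ this constant is less than $0.088$, whereas $c_3=7/72>0.097$. For $n\ge4$, the bracket is at most $\frac1{7(n+1)}+\frac{(n-1)^2}{12n^2}\le\frac1{12}$, and $x_n\le35/32$. So the constant is less than $0.11$, whereas $c_n\ge2/15$. ∎

**3.2. Proposition.** *If $\epsilon$ is small in terms of $n$ and $t$, then (1) holds for $L^{-1}$-valued $(0,1)$-forms, with a constant depending only on $n$ and $t$.*

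*Proof.* Let $\alpha$ be such a form, smooth with compact support. Put $\mathcal E=\|\bar\partial\alpha\|^2+\|\bar\partial^*_\phi\alpha\|^2$. We write $\approx$ and $\lesssim$ for equality and inequality up to an error of at most $c(\mathcal E+\mathcal E^{1/2}\|\alpha\|)$, where $c$ depends only on $n$. Set
$$u=|\alpha|^2,\qquad a_{l\bar j}=\nabla_l\alpha_{\bar j},\qquad b_{\bar l\bar j}=\nabla_{\bar l}\alpha_{\bar j},\qquad\sigma=\sum p_j\alpha_{\bar j},$$
$$A=\operatorname{Re}\langle a,p\otimes\alpha\rangle,\qquad B=\operatorname{Re}\langle b,\bar p\otimes\alpha\rangle.$$
Then $\bar\partial^*_\phi\alpha=\sigma-\operatorname{tr}a$, and the antisymmetric part of $b$ is bounded by a constant times $|\bar\partial\alpha|$.

Since $L^{-1}$ has curvature $-\omega$, the two Bochner–Kodaira formulas [Siu, §1] for the unweighted $\bar\partial$-Laplacian read
$$\Box\alpha=-\sum\nabla_{\bar l}\nabla_l\alpha+(n-1)\alpha=-\sum\nabla_l\nabla_{\bar l}\alpha+(\operatorname{Ric}-1)\alpha.$$
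Integration by parts gives
$$\int\langle\Box\alpha,\alpha\rangle=\int\langle\bar\partial\alpha,\bar\partial\alpha-\bar p\wedge\alpha\rangle+\int\langle\bar\partial^*_\phi\alpha-\sigma,\bar\partial^*_\phi\alpha\rangle\approx0.$$
Pairing the two formulas with $\alpha$ therefore yields
$$\int(|a|^2-A)\approx-(n-1)\int u,\qquad\int(|b|^2-B)\lesssim(t+1)\int u.\tag5$$
Moreover $A+B=Du$, so (3) gives
$$\int(A+B)\le\epsilon\int u.\tag6$$

Define
$$a'=a-\tfrac1n(p\otimes\alpha+\sigma I),\qquad b'=b+\tfrac1n(\bar p\otimes\alpha+\alpha\otimes\bar p).$$
The added terms cancel in the derivative of $u$, so that
$$\partial_lu=\sum_j\big(a'_{l\bar j}\,\overline{\alpha_{\bar j}}+\alpha_{\bar j}\,\overline{b'_{\bar l\bar j}}\big).$$
With $\lambda=(n+4)/(n-2)$, it follows that
$$J\le(|a'|+|b'|)^2\le(1+1/\lambda)(\lambda|a'|^2+|b'|^2).\tag7$$

Now expand the squares. Replacing $\operatorname{tr}a$ by $\sigma$, or $b$ by its transpose, in the cross terms costs only an admissible error. Hence
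$$\begin{aligned}
\int|a'|^2&\approx\int\Big(|a|^2-\tfrac2nA+xu-\tfrac{n-2}{n^2}|\sigma|^2\Big),\\
\int|b'|^2&\approx\int\Big(|b|^2+\tfrac4nB+2xu+\tfrac2{n^2}|\sigma|^2\Big).
\end{aligned}$$
Put $\mu=1+4/n$. Then $\lambda-\mu=2\lambda/n$, so
$$\int(\lambda|a'|^2+|b'|^2)\approx\int\Big(\lambda(|a|^2-A)+(|b|^2-B)+\mu(A+B)+(\lambda+2)xu-\tfrac{n+2}{n^2}|\sigma|^2\Big).$$
Drop the last term, and use (5), (6) and $\lambda(n-2)=n+4$. This gives
$$\int(\lambda|a'|^2+|b'|^2)+(n+1-t-\mu\epsilon)\int u\lesssim(\lambda+2)\int(x-1)u.$$

Finally, $(\lambda+2)\,c_n\,(1+1/\lambda)=1$. By Lemma 3.1 and (7), the right side is therefore at most $\int(\lambda|a'|^2+|b'|^2)+O(\epsilon)\int u$. We conclude that
$$\big(n+1-t-O(\epsilon)\big)\|\alpha\|^2\le c\big(\mathcal E+\mathcal E^{1/2}\|\alpha\|\big),$$
which implies (1) for small $\epsilon$. ∎

We can now prove the main theorem.

**3.3. Theorem.** *Let $C$ be a smooth divisor of an ample line bundle $L$ on a projective manifold $M$ of dimension $n\ge3$. If $(n+1)L-K_M$ is ample, then $C$ has the extension property. In particular, $H^\infty(Y)\to H^\infty(X)$ is an isometric isomorphism for every covering $Y\to M$.*

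*Proof.* Arrange (2) with $t<n+1$, and take $\epsilon$ small. The constant in Proposition 3.2 is independent of $y$, so $H^1_\phi(L^{-1})=0$ on $Y'$.

Let $v$ be a holomorphic section of $L^{-1}$ on $Y$ with $\int|v|^2<\infty$. Then $\Delta|v|^2\ge n|v|^2$. With the cutoff functions $\chi_R$ from Lemma 2.1,
$$n\int\chi_R|v|^2\le\int|v|^2e^\phi\Delta(\chi_Re^{-\phi})\le(\epsilon+c/R)\int|v|^2.$$
Letting $R\to\infty$ gives $v=0$. So $H^0_\phi(L^{-1})=0$ on $Y'$ as well. The theorem follows from Lemma 1.2 and Proposition 2.2. ∎

## 4. Counterexamples on ball quotients

Let $\mathbb B$ be the unit ball in $\mathbb C^n$, $n\ge2$, and put
$$\tau=-\log(1-|z|^2),\qquad\omega_0=i\partial\bar\partial\tau.$$
In the invariant metric $\omega_0$, we have $|\partial\tau|<1$ and $|d\bar z_1|^2\le e^{-\tau}$. The canonical bundle has curvature $(n+1)\omega_0$. The function $e^{-a\tau}$ is integrable against $\omega_0^n$ exactly when $a>n$.

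We need the following estimate for a minimal solution of the $\bar\partial$-equation. Estimates of this kind go back to Charpentier [Cha], and we include a short proof.

**4.1. Lemma.** *Let $\beta$ be a smooth $\bar\partial$-closed $(0,1)$-form on $\mathbb B$ with $|\beta|\le ce^{-\delta\tau}$, $\delta\ge0$. Then $\bar\partial u=\beta$ has a solution that is $O(\tau+1)$ if $\delta=0$, and bounded if $\delta>0$.*

*Proof.* We have $i\partial\bar\partial(n+2)\tau+\operatorname{Ric}\omega_0=\omega_0$. Hörmander's theorem therefore gives a solution $u$ in $L^2((1-|w|^2)dV)$ that is orthogonal to the holomorphic functions. Here $dV$ is Lebesgue measure.

Fix $z$, and let $\Phi$ be the involution of $\mathbb B$ exchanging $0$ and $z$. Recall that
$$1-|\Phi(w)|^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\langle w,z\rangle|^2}.$$
By change of variables, $U(w)=(1-\langle w,z\rangle)^{-n-2}u(\Phi(w))$ is also orthogonal to the holomorphic functions, and in particular to 1.

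Let $m(r)$ be the mean of $U$ over $|w|=r$, so that $\int_0^1m(r)r^{2n-1}(1-r^2)\,dr=0$. Since the derivative of $U$ along the circle action has mean zero, $rm'(r)$ is the mean of $2\sum\bar w_j\partial U/\partial\bar w_j$. Thus $|m'(r)|$ is at most $2/(1-r^2)$ times the mean of $|\bar\partial U|$. Integrating by parts in $r$ gives
$$\begin{aligned}
|u(z)|=|m(0)|&\le c\int_0^1|m'(r)|(1-r)^2\,dr\\
&\le c(1-|z|^2)^\delta\int_{\mathbb B}\frac{(1-|w|^2)^{1+\delta}}{|1-\langle w,z\rangle|^{n+2+2\delta}}\,\frac{dV}{|w|^{2n-1}}.
\end{aligned}$$
The singularity at 0 is integrable. By [Rud, 1.4.10], the last integral is $O(\tau(z)+1)$ for $\delta=0$, and $O((1-|z|^2)^{-\delta})$ for $\delta>0$. ∎

Next we produce line bundles with many sections and small curvature. Stover and Toledo [ST] used the related idea of making the canonical class divisible on finite coverings by means of holomorphic 1-forms.

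**4.2. Lemma.** *Let $0<\eta<\ell$. There are a compact manifold $M$ covered by $\mathbb B$ and a globally generated hermitian line bundle $L$ on $M$ such that*
$$(\ell-\eta)\omega_0\le\Theta\le(\ell+\eta)\omega_0,$$
*and $L$ has a holomorphic frame on $\mathbb B$ of squared length $e^{-h}$, where $|h-\ell\tau|\le\eta(\tau+1)$.*

*Proof.* There is a torsion-free cocompact arithmetic lattice $\Gamma\subset PU(1,n)$ with positive first Betti number [Kaz], [BW, Ch. VIII]. Its commensurator is dense in $PU(1,n)$ [Zim, 6.2.4]. Let $\mathcal V$ be the finite-dimensional space of real harmonic $(1,1)$-forms on $M_0=\mathbb B/\Gamma$. A harmonic $(1,1)$-form on a finite covering of $M_0$ has constant trace. We give such forms the $L^2$ norm normalized by volume. Both the trace and the norm are preserved by the commensurator.

Let $\mathcal P$ be the set of real $(1,1)$-forms $\xi$ on $\mathbb B$ with positive trace and the following property. On some finite covering $M'$ of $M_0$, the form $\xi$ descends to a harmonic representative of a positive rational multiple of $2\pi c_1(a^*E)$. Here $a:M'\to T$ is a holomorphic map to an abelian variety, and $E$ is ample on $T$.

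The Albanese map shows that $\mathcal P\cap\mathcal V$ is nonempty. The set $\mathcal P$ is invariant under the commensurator. It is also closed under positive rational combinations, as one sees by taking products of abelian varieties. Hence the closure $\mathcal K$ of $\mathcal P\cap\mathcal V$ in $\mathcal V$ is a convex cone.

Let $\xi_0$ have least norm among the elements of $\mathcal K$ of trace $n$. For $\gamma$ in the commensurator, average $\frac12(\xi_0+\gamma^*\xi_0)$ over its finitely many $\Gamma$-translates. The result lies in $\mathcal K$ and has trace $n$. By strict convexity of the norm, it is shorter than $\xi_0$ unless $\gamma^*\xi_0=\xi_0$. Thus $\xi_0$ is invariant under a dense subgroup of $PU(1,n)$, so $\xi_0=\omega_0$. We can therefore choose $\xi\in\mathcal P\cap\mathcal V$ arbitrarily close to $\ell\omega_0$.

Write $[\xi]=\frac pq\,2\pi c_1(a^*E)$ with $p,q$ positive integers. Let $M$ be a component of
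$$\{(x,y)\in M'\times T:a(x)=3qy\},$$
and let $b:M\to T$ be the projection. Then $M$ is a finite covering of $M'$. The bundle $L=b^*E^{9pq}$ is globally generated by Lefschetz's theorem, and $2\pi c_1(L)=[\xi]$. Give $L$ a metric with $\Theta=\xi$. The curvature bounds hold if $\xi$ is close enough to $\ell\omega_0$.

Every $\zeta\in\mathcal V$ is closed and bounded on $\mathbb B$. Since the sectional curvature is bounded above by a negative constant, $\zeta=d\beta$ for a smooth bounded real 1-form $\beta$ [Gro, 0.1.B]. Solve $\bar\partial u=\beta^{0,1}$ by Lemma 4.1. Then $\zeta=i\partial\bar\partial(2\operatorname{Im}u)$, with $u=O(\tau+1)$.

Doing this for a basis of $\mathcal V$, we get a potential $h$ for $\xi$ with $|h-\ell\tau|\le\eta(\tau+1)$, once $\xi$ is close enough to $\ell\omega_0$. Finally, $L$ is trivial on $\mathbb B$, and pluriharmonic functions on $\mathbb B$ are real parts of holomorphic ones. So $h$ is the weight of a holomorphic frame. ∎

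**4.3. Theorem.** *Let $n\ge2$ and $t>n+1$. There are a compact quotient $M$ of $\mathbb B$ and an ample, globally generated line bundle $L$ on $M$, with $tL-K_M$ ample, such that the following holds. For every smooth divisor $C$ of $L$, some bounded holomorphic function on its preimage $X$ has no bounded holomorphic extension to $\mathbb B$.*

*Proof.* Apply Lemma 4.2 with
$$\frac{n+1}t<\ell-\eta<\ell+\eta<1.$$
Then $L$ and $tL-K_M$ are positive, and smooth divisors of $L$ exist by Bertini's theorem. Let $s$ define $C$, and let $g$ be the holomorphic function representing $s$ in our frame. Since $|g|^2e^{-h}=|s|^2$ is bounded,
$$|g\,d\bar z_1|\le ce^{-(1-\ell-\eta)\tau/2}.$$
By Lemma 4.1, there is a bounded $u$ with $\bar\partial u=g\,d\bar z_1$. The function $u-g\bar z_1$ is holomorphic, so $f=u|_X$ is bounded and holomorphic.

Suppose that $F\in H^\infty(\mathbb B)$ extends $f$. The holomorphic function $u-g\bar z_1-F$ vanishes on $X$, so it is divisible by $g$. Hence
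$$u-F=gv,\qquad v=\bar z_1+\text{a holomorphic function}.$$
By compactness of $M$, there is $c_0>0$ such that every point of $\mathbb B$ lies in a holomorphic disc of diameter at most 1 on whose boundary $|s|\ge c_0$. On that boundary,
$$|v|\le c/|g|\le ce^{-h/2}\le ce^{-(\ell-\eta)\tau/2}.$$
Since $v$ is pluriharmonic and $d\tau$ is bounded, the maximum principle gives $|v|\le ce^{-(\ell-\eta)\tau/2}$ on all of $\mathbb B$. So the harmonic function $v$ tends to zero at $\partial\mathbb B$ and vanishes identically. This contradicts $\bar\partial v=d\bar z_1$. ∎

Thus the constant $n+1$ in Theorem 3.3 is optimal in every dimension $n\ge3$.

**4.4. Corollary.** *For every $n\ge2$, Theorem 1.3 with $k=1$ becomes false if $4(n-1)$ is replaced by a larger number.*

*Proof.* In the examples above, take $a>n$ and
$$\phi=a\tau,\qquad\phi_0=-(n-2)\tau,\qquad\psi=(a+n-2)\tau,\qquad\omega=\Theta+(n-2)\omega_0.$$
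Then $\Theta-i\partial\bar\partial\phi_0=\omega$, and
$$|\partial\psi|_\omega^2\le\frac{(a+n-2)^2}{\ell-\eta+n-2}.$$
The right side tends to $4(n-1)$ as $a\to n$ and $\ell-\eta\to1$.

If $\rho$ were an isomorphism, we could argue as in [Bru]. A bounded $f$ lies in $\mathcal O_\phi(X)$ and would have an extension $F\in\mathcal O_\phi(\mathbb B)$. For each deck transformation $\gamma$, the function $\tau\circ\gamma-\tau$ is bounded, so $F\circ\gamma=\rho^{-1}(f\circ\gamma)$. These functions would be uniformly bounded in $\mathcal O_\phi(\mathbb B)$, and hence on a compact fundamental set. Then $F$ would be bounded, contrary to Theorem 4.3. ∎

The same computation has a positive consequence. Let $C$ be a smooth divisor in a compact ball quotient of any dimension $n\ge2$, with $\Theta\ge\ell\omega_0$ for some $\ell>1$. Theorem 1.3 then applies with $a$ close to $n$, and the last paragraph of the proof shows that bounded holomorphic functions on $X$ have bounded extensions. The condition obtained in [Bru] is $\Theta>n\omega_0$.

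For general surfaces, we do not know whether ampleness of $L$ and $3L-K_M$ suffices. The proof of Proposition 3.2 requires $n>2$, through the choice of $\lambda$.
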